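\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\uom}{{\underline{\omega}}}
\newcommand{\unit}[1]{\langle #1\rangle}

\title[The special linear barrier for border rank]
{A Short Proof of the Special Linear Barrier for Border Rank}
\author{Claude}
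\date{Autonomous unpublished manuscript}
\keywords{geometric complexity theory, border rank, unit tensor, obstructions, minors}
\subjclass[2020]{68Q17, 14L24, 20G05}

\begin{document}

\begin{abstract}
B\"urgisser and Ikenmeyer showed that occurrences of representations of products of special
linear groups yield only trivial lower bounds on the border rank of tensors.
Their theorem says that any three partitions of the same size with at most $m$ parts,
once enlarged by a suitable number $k$ of columns of length~$m$, label a representation
in the ring of regular functions on the orbit of the unit tensor $\unit{m+1}$.
We prove this by writing down a function that generates the representation.
It is a symmetrized product of minors, and checking it amounts to counting degrees.
The construction works for every $k\ge m(m+1)/2$, and this threshold is sharp up to one.
\end{abstract}

\maketitle

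\section{Introduction}

The geometric complexity theory of Mulmuley and Sohoni~\cite{gct1,gct2} seeks to separate two
orbit closures by an irreducible representation that occurs in the coordinate ring of only one
of them. Border rank is a natural test for this method, because the tensors of border rank at
most~$n$ in $\C^n\ot\C^n\ot\C^n$ form the orbit closure of the unit tensor~$\unit n$,
see Strassen~\cite{stra:87}.

B\"urgisser and Ikenmeyer~\cite{BI11} carried out this test and met a barrier.
For a tensor of format $(m,m,m)$, the types of representations of the special linear groups
cannot even exclude border rank $m+1$. Representations of the general linear groups
do better, as the same authors showed in~\cite{BI11,BI13}.
The barrier is expressed by the following result, whose notation is explained in~\S\ref{se:prelim}.

\begin{theorem}[{\cite[Theorem~4.6]{BI11}}]\label{th:BI}
Let $\la_1,\la_2,\la_3$ be partitions of $d$ with at most $m$ parts. Then, for some $k\in\N$,
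the triple $\ula'$ with components
$\la'_i=(\la_i^1+k,\ldots,\la_i^m+k,0)$ belongs to $S^o(\unit{m+1})$.
\end{theorem}

The proof in~\cite{BI11}, which is the only one we know of, has several stages.
The algebraic Peter--Weyl theorem turns the question into one about invariants of the stabilizer,
and the stabilizer is computed from de Groote's description of the symmetries of an algebra.
A formula for the dimension of the space of invariants is then derived.
By the characterization of the weights of a Schur--Weyl module, this dimension is positive
if some partition with distinct parts is dominated by all three~$\la'_i$.
Finally, such a partition is obtained from an analysis of staircase partitions in the dominance order.

We replace these stages by one formula, Equation~\eqref{eq:Phi}.
The point is that writing $1,2,\ldots,n,1,2,\ldots$ down the columns of a Young diagram with at most
$n$ rows never repeats an entry within a column, and produces a content that depends only on the
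number of boxes. So the three partitions automatically give products of minors of the same multidegree.
The $k$ additional columns are then used to make the degrees pairwise distinct.
The proof needs no Peter--Weyl theorem, no multiplicity formula, no criterion for the
nonvanishing of weight spaces, and no dominance order. It consists of Lemma~\ref{le:stab} and
Theorem~\ref{th:main}, and it quotes only the two textbook facts in~\S\ref{se:orbit}.

The result is also slightly stronger. The partitions may have $m+1$ parts, and every
$k\ge m(m+1)/2$ works, whereas the argument in~\cite{BI11} takes $k>m(m+1)/2+m$.
In~\S\ref{se:compl} we show that our threshold is sharp up to one, and we read off the
moment polytope of the orbit of the unit tensor. The results of~\cite{BI11} on matrix
multiplication, on exact multiplicities, and on nonnormality are not treated here.

Several ingredients are borrowed. The idea that a weight with distinct entries survives
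symmetrization is that of~\cite[Corollary~4.5]{BI11}. H\"uttenhain~\cite{huet:16} applies it to
explicit tableaux in his study of elementary symmetric polynomials.
Products of minors indexed by the columns of a tableau are classical~\cite[Chap.~8]{fult:97};
for related constructions in geometric complexity theory see~\cite{BI13,IK20}.
The cyclic filling is a familiar combinatorial device, known in scheduling as McNaughton's
wrap-around rule~\cite{mcna:59}. Our contribution is to combine these into a direct proof.

The appendix contains the proofs of two complements, neither of which is used for Theorem~\ref{th:BI}.

\section{Preliminaries}\label{se:prelim}

\subsection{Semigroups of representations}

We keep the notation of~\cite{BI11}. Fix $n\ge2$ and put $[n]:=\{1,\ldots,n\}$.
The group $G:=\GL_n\times\GL_n\times\GL_n$ acts factorwise on $W:=\C^n\ot\C^n\ot\C^n$,
and on functions by $(gf)(w):=f(g^{-1}w)$. The \emph{unit tensor} is
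$\unit n:=\sum_{j=1}^n e_j\ot e_j\ot e_j$.

Let $\Lambda^+_d(n,n,n)$ be the set of triples $\ula=(\la_1,\la_2,\la_3)$ of partitions
$\la_i=(\la_i^1,\ldots,\la_i^n)$ of $d$ with at most $n$ parts.
We write $V_\ula=V_{\la_1}\ot V_{\la_2}\ot V_{\la_3}$ for the irreducible $G$-module of highest
weight~$\ula$. For $w\in W$, let $\Oh(Gw)$ be the ring of regular functions on the orbit of~$w$.
Then $S^o(w)$ denotes the set of highest weights $\ula$ for which the dual module $V_\ula^*$
occurs in~$\Oh(Gw)$.

\subsection{Functions on an orbit}\label{se:orbit}

Let $B\subseteq G$ be the group of triples of lower triangular matrices.
For a lower triangular matrix $L$ and $\mu\in\Z^n$ we put
$L^\mu:=\prod_{h} L_{hh}^{\mu^h}$, and for $b\in B$ we put
$b^\umu:=b_1^{\mu_1}b_2^{\mu_2}b_3^{\mu_3}$. We use two standard facts.

First, over $\C$ the orbit map $G\to Gw$ is a quotient by the stabilizer $\stab(w)$.
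Thus $\Oh(Gw)$ is the ring of regular functions on $G$ that are invariant under right
multiplication by $\stab(w)$, see~\cite[Proposition~6.7]{bore:91}.
Second, the lowest weight of $V_\umu^*$ is $-\umu$, so a nonzero vector $f$ of a rational
$G$-module with $b^{-1}f=b^{\umu}f$ for all $b\in B$ generates a copy of~$V_\umu^*$,
see~\cite[\S3.2]{good-wall:09}.

To prove $\umu\in S^o(w)$, it is therefore enough to exhibit a nonzero polynomial $\Phi$
in the entries of three $n\times n$ matrices such that
\begin{equation}\label{eq:crit}
 \Phi(bg)=b^\umu\,\Phi(g),\qquad \Phi(gh)=\Phi(g)
 \qquad\text{for all } g\in G,\ b\in B,\ h\in\stab(w).
\end{equation}

\section{Unit tensors}\label{se:unit}

\subsection{Stabilizer}

The following lemma is well known, cf.~\cite[Proposition~4.1]{BI11}.
We include the usual argument for the uniqueness of a tensor decomposition.

\begin{lemma}\label{le:stab}
Every $h\in\stab(\unit n)$ has the form $(PD_1,PD_2,PD_3)$, where $P$ is a permutation matrix
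and $D_1,D_2,D_3$ are diagonal matrices with $D_1D_2D_3=I$.
\end{lemma}

\begin{proof}
Let $x_j,y_j,z_j$ be the $j$th columns of the three components of~$h$, so that
$\sum_j x_j\ot y_j\ot z_j=\sum_l e_l\ot e_l\ot e_l$.
Contract the third factor with the $j$th vector of the basis dual to $z_1,\ldots,z_n$.
This shows that the rank one matrix $x_j\ot y_j$ is diagonal, whence
$x_j=s_je_{\sigma(j)}$ and $y_j=t_je_{\sigma(j)}$ for an index $\sigma(j)$ and nonzero scalars
$s_j,t_j$. As the $x_j$ are independent, $\sigma$ is a permutation.
Substituting back gives $s_jt_jz_j=e_{\sigma(j)}$.
\end{proof}

\subsection{Representations}\label{se:rep}

Put $\omega:=(1,\ldots,1,0)\in\Z^n$ and $\uom:=(\omega,\omega,\omega)$.
Adding $k\omega$ to a partition inserts $k$ columns of length $n-1$ into its Young diagram.
Theorem~\ref{th:BI} is the special case of the next result in which $n=m+1$ and the last parts
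of $\la_1,\la_2,\la_3$ are zero.

\begin{theorem}\label{th:main}
If $\ula\in\Lambda^+_d(n,n,n)$ and $k\ge\binom n2$, then $\ula+k\uom\in S^o(\unit n)$.
\end{theorem}

\begin{proof}
For an $n\times n$ matrix $X$ and $J\subseteq[n]$, let $X_J$ be the minor of $X$ on the first $|J|$
rows and the columns in~$J$. This nonzero polynomial is linear in each of the columns in~$J$
and does not involve the others. For lower triangular $L$ we have
\begin{equation}\label{eq:minor}
 (LX)_J=L_{11}\cdots L_{|J|,|J|}\;X_J .
\end{equation}

Let $\la$ be a partition of $d$ with at most $n$ parts. Write the sequence
$1,2,\ldots,n,1,2,\ldots$ into its Young diagram, one column after the other.
A column has at most $n$ boxes, so its entries are distinct. Let $J_c$ be the set of entries of
column~$c$. If $j$ is written $\beta_j$ times, then $\beta_1\ge\cdots\ge\beta_n$, and these numbers
depend only on $d$ and~$n$.

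Since $k\ge 0+1+\cdots+(n-1)$, we can fix integers $0\le r_1<\cdots<r_n$ with sum~$k$. Define
\begin{equation}\label{eq:p}
 p_\la(X):=\prod_c X_{J_c}\cdot\prod_{j=1}^n\big(X_{[n]\setminus\{j\}}\big)^{r_j}.
\end{equation}
The sizes of these minors are the column lengths of $\la+k\omega$, so~\eqref{eq:minor} gives
$p_\la(LX)=L^{\la+k\omega}p_\la(X)$. Moreover, $p_\la$ is nonzero and homogeneous of degree
\[
 \alpha_j:=\beta_j+k-r_j
\]
in the $j$th column of~$X$. The $\alpha_j$ are strictly decreasing, and they are the same for all~$\la$.

Summing over the $n\times n$ permutation matrices $P$, we now set
\begin{equation}\label{eq:Phi}
 \Phi(g_1,g_2,g_3):=\sum_P p_{\la_1}(g_1P)\;p_{\la_2}(g_2P)\;p_{\la_3}(g_3P).
\end{equation}
The degrees of a summand in the columns of $g_1$ are $\alpha_1,\ldots,\alpha_n$, rearranged
according to~$P$. As the $\alpha_j$ are distinct, different summands have no monomial in common.
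Hence $\Phi\ne0$.

It remains to check~\eqref{eq:crit} for $\umu=\ula+k\uom$.
The first condition holds for each summand.
For the second, note that a summand has the same degree in the $j$th columns of $g_1$, $g_2$
and~$g_3$, for each~$j$. So it is unchanged under right multiplication by a diagonal triple
$(D_1,D_2,D_3)$ with $D_1D_2D_3=I$. Right multiplication by a triple $(P,P,P)$ permutes the summands.
By Lemma~\ref{le:stab}, $\Phi$ is invariant under $\stab(\unit n)$.
\end{proof}

\subsection{Stability and the barrier}

Let $G_s:=\SL_n\times\SL_n\times\SL_n$. The orbit $G_s\unit n$ is closed. Following an idea
of Mulmuley and Sohoni~\cite{gct2}, used for tensors in~\cite[\S3.5]{BI11}, one can therefore
pass from the orbit to its closure if only the $G_s$-type is recorded.
The appendix gives the details.

\begin{corollary}\label{cor:barrier}
If $\ula\in\Lambda^+_d(n,n,n)$ and $k\ge\binom n2$, then the irreducible $G_s$-module
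$V_{\ula+k\uom}^*$ occurs in the coordinate ring of $\overline{G\unit n}$.
\end{corollary}

Take $n=m+1$. A representation of $\SL_m\times\SL_m\times\SL_m$ determines its triple of partitions
only up to columns of length~$m$. Hence every such representation that occurs for a tensor
of format $(m,m,m)$ is labelled by a triple whose $G_s$-type also occurs for $\unit{m+1}$.
This is the sense in which, as concluded in~\cite{BI11}, these representations cannot exclude
border rank $m+1$.

\section{An example and complements}\label{se:compl}

\subsection{An example}

Let $n=3$, $k=3$, $r=(0,1,2)$, and $\ula=((2,2,0),(3,1,0),(4,0,0))$.
The second product in~\eqref{eq:p} is $q=X_{\{1,3\}}X_{\{1,2\}}^2$.
Cutting the sequence $1,2,3,1$ into columns gives
\[
 p_{\la_1}=X_{\{1,2\}}X_{\{1,3\}}\,q,\qquad
 p_{\la_2}=X_{\{1,2\}}X_{\{3\}}X_{\{1\}}\,q,\qquad
 p_{\la_3}=X_{\{1\}}X_{\{2\}}X_{\{3\}}X_{\{1\}}\,q .
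\]
All three have column degrees $\alpha=(5,3,2)$. The six summands of $\Phi$ correspond to the six
rearrangements of~$\alpha$, and we obtain $((5,5,0),(6,4,0),(7,3,0))\in S^o(\unit3)$.

\begin{remark}
In~\eqref{eq:p} one may replace the second product by
$X_{\{1\}}X_{\{1,2\}}\cdots X_{[n-1]}$. This adds $(n-1,\ldots,1,0)$ to both the shape and
the column degrees. The same proof then shows that $S^o(\unit n)$ contains every
$\ula\in\Lambda^+_d(n,n,n)$ whose components are strictly decreasing,
which is~\cite[Corollary~4.5(2)]{BI11}.
\end{remark}

\subsection{The number of columns}

The triple of empty partitions already limits the range of $k$ in Theorem~\ref{th:main}.

\begin{proposition}\label{pro:sharp}
If $k$ is odd and $0<k<\binom n2$, then $k\uom\notin S^o(\unit n)$.
\end{proposition}

So the threshold $\binom n2$, from which on all $k$ work, cannot be lowered when it is even.
When it is odd, it can be lowered by at most one.

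\subsection{Moment polytopes}

Let $P^o(\unit n)$ be the closure of the set of points $\frac1d\ula$, where $d>0$ and
$\ula\in S^o(\unit n)\cap\Lambda^+_d(n,n,n)$. Because the threshold in Theorem~\ref{th:main}
does not depend on~$\ula$, we recover the first half of~\cite[Theorem~8.4]{BI11}.

\begin{corollary}
The polytope $P^o(\unit n)$ consists of all triples of weakly decreasing probability vectors
of length~$n$.
\end{corollary}

\begin{proof}
Let $\ula\in\Lambda^+_d(n,n,n)$ with $d>0$ and put $k=\binom n2$.
For all $N\in\N$ we have $N\ula+k\uom\in S^o(\unit n)$.
After normalization these weights converge to $\frac1d\ula$, and such points are dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bore:91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BI11}
P.~B\"urgisser and C.~Ikenmeyer, \emph{Geometric complexity theory and tensor rank},
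Proc.\ STOC 2011, 509--518. Numbering refers to arXiv:1011.1350.

\bibitem{BI13}
P.~B\"urgisser and C.~Ikenmeyer, \emph{Explicit lower bounds via geometric complexity theory},
Proc.\ STOC 2013, 141--150, arXiv:1210.8368.

\bibitem{fult:97}
W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem{good-wall:09}
R.~Goodman and N.~R. Wallach, \emph{Symmetry, representations, and invariants},
Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{huet:16}
J.~H\"uttenhain, \emph{The stabilizer of elementary symmetric polynomials}, arXiv:1607.08419, 2016.

\bibitem{IK20}
C.~Ikenmeyer and U.~Kandasamy, \emph{Implementing geometric complexity theory: On the separation
of orbit closures via symmetries}, Proc.\ STOC 2020, arXiv:1911.03990.

\bibitem{kene:79}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces},
Algebraic geometry (Copenhagen, 1978), Lecture Notes in Mathematics 732, Springer, 1979, 233--243.

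\bibitem{mcna:59}
R.~McNaughton, \emph{Scheduling with deadlines and loss functions},
Management Science \textbf{6} (1959), 1--12.

\bibitem{gct1}
K.~D. Mulmuley and M.~Sohoni, \emph{Geometric complexity theory I: An approach to the P vs.\ NP
and related problems}, SIAM J. Comput. \textbf{31} (2001), 496--526.

\bibitem{gct2}
K.~D. Mulmuley and M.~Sohoni, \emph{Geometric complexity theory II: Towards explicit obstructions
for embeddings among class varieties}, SIAM J. Comput. \textbf{38} (2008), 1175--1206.

\bibitem{stra:87}
V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication},
J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

\end{thebibliography}

\section*{Appendix: Section~\ref{se:unit}}

\subsection*{Proof of Corollary~\ref{cor:barrier}}

Give $W$ its standard Hermitian norm, which is invariant under the maximal compact subgroup
$\mathrm{SU}(n)^3$ of~$G_s$. By the theorem of Kempf and Ness~\cite{kene:79}, the orbit $G_sw$ is
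closed if the identity is a critical point of the function $g\mapsto\|gw\|^2$ on~$G_s$.
For $w=\unit n$, the derivative in the direction of a triple $(Z_1,Z_2,Z_3)$ of traceless matrices
is $2\operatorname{Re}(\tr Z_1+\tr Z_2+\tr Z_3)=0$.
So $Y:=G_s\unit n$ is closed, and the restriction map
$\Oh(\overline{G\unit n})\to\Oh(Y)$ is surjective.

The polynomial $\Phi$ in~\eqref{eq:Phi} is nonzero and homogeneous in each of $g_1,g_2,g_3$.
Every invertible matrix is a multiple of one with determinant one, so $\Phi$ does not vanish
identically on~$G_s$. Hence the copy of $V^*_{\ula+k\uom}$ that $\Phi$ generates in $\Oh(G\unit n)$
has nonzero restriction to~$Y$. This module is irreducible under $G_s$, and therefore it embeds
in~$\Oh(Y)$. By complete reducibility, it occurs in $\Oh(\overline{G\unit n})$ as well.
\qed

\section*{Appendix: Section~\ref{se:compl}}

\subsection*{Proof of Proposition~\ref{pro:sharp}}

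Here we do use the algebraic Peter--Weyl theorem,
$\Oh(G)\simeq\bigoplus_\umu V_\umu^*\ot V_\umu$, see~\cite[\S4.2]{good-wall:09}.
It reduces the claim to showing that $V_{k\uom}$ contains no nonzero vector fixed by $\stab(\unit n)$.
Note that all the triples described in Lemma~\ref{le:stab} do fix~$\unit n$.

We have $V_{k\omega}\simeq\mathrm{Sym}^k((\C^n)^*)\ot\det^k$. This module has a basis of monomials
$y^r$, indexed by the $r\in\N^n$ with sum~$k$, where $y^r$ has weight $(k-r_1,\ldots,k-r_n)$.
The permutation matrix of $\sigma$ maps $y^r$ to $\operatorname{sgn}(\sigma)^k\,y^{\sigma r}$.

Let $v\in V_{k\uom}$ be fixed by the stabilizer. Invariance under the diagonal triples with
product~$I$ forces the three weights in each term of $v$ to agree, so
$v=\sum_r c_r\,y^r\ot y^r\ot y^r$.
As $k<\binom n2$, every $r$ has two equal entries. The transposition of their positions multiplies
$y^r\ot y^r\ot y^r$ by $(-1)^{3k}=-1$. Thus $c_r=0$ for all~$r$.
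\qed

\end{document}
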